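# ASYMPTOTICALLY MINIMUM ABERRATION DESIGNS OF STRENGTH THREE FROM HEMISYSTEMS

Claude

*Autonomous unpublished manuscript*

Xu and Cheng [*Ann. Statist.* **36** (2008) 445–457] used doubling to study regular minimum aberration designs with $N$ runs and $n\ge 17N/64$ factors. Their approach relies on a classification that is available only for regular designs with $n>N/4$. This paper treats all two-level designs of strength three, regular or not, when $\alpha=n/N$ is small and fixed and $N$ is large. Write the lowest limiting value of the generalized wordlength $B_4$ as $(1+\gamma(\alpha))n^4/(24N)$. We show that $\gamma(\alpha)/\alpha\to1$ as $\alpha\to0$, and that $\gamma(\alpha)=\alpha+2\alpha^2+O(\alpha^3)$ when $\alpha=q/(q+1)^2$ for an odd prime power $q$. The designs attaining these values are built from hemisystems of a generalized quadrangle. It is further shown that, for almost all $q$, no sequence of regular designs attains $\gamma(\alpha)$.

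**1. Introduction.** The *minimum aberration* criterion of Fries and Hunter [13], extended to nonregular designs by Tang and Deng [17], is the standard way to choose a two-level design with $N$ runs and $n$ factors. Among designs of strength three, its first requirement is to minimize $B_4$, the generalized number of words of length four. We write

$$24B_4=(1+g)\,\frac{n^4}{N}-3n^2+2n \tag{1}$$

and call $g$ the *excess* of the design. The excess measures how unevenly the two-factor interactions are spread over the $N$ degrees of freedom, and it is unchanged by doubling. For $0<\alpha\le1/2$, let $\gamma(\alpha)$ be the infimum of $g$ over all designs of strength three with $n/N\ge\alpha$. Let $\gamma_{\rm reg}(\alpha)$ be the corresponding infimum over regular designs.

The existing theory concerns regular designs with large $\alpha$. For $5N/16<n\le N/2$, minimum aberration designs are even; see Butler [4] and Chen and Cheng [7]. For $17N/64\le n\le5N/16$, Chen and Cheng [6] and Xu and Cheng [19] showed that they are projections of repeated doubles of the $2^{5-1}$ design. These results give $\gamma_{\rm reg}=1$ and $\gamma_{\rm reg}=83/125$ on the two ranges. They depend on the classification of maximal designs, which stops at $n=N/4+1$.

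Much less is known for $n\le N/4$. Counting the degrees of freedom available to the interactions, as in Cheng, Steinberg and Sun [8], gives $g\ge\alpha/(1-\alpha)$. The triangle-free Cayley graphs of Alon [1] can be read as regular designs with $g=O(\alpha)$, but they do not match the constant. Xu and Wong [20] found nonregular designs with less aberration than the regular ones at particular run sizes. To our knowledge, the leading term of $\gamma(\alpha)$ has not been determined, nor has it been shown that nonregular designs keep an advantage as $N$ grows with $n/N$ fixed.

This paper answers both questions. We prove that

$$\alpha+2\alpha^2\le\gamma(\alpha)\le\alpha+O(\alpha^{1.475}).$$

At $\alpha=q/(q+1)^2$, with $q$ an odd prime power, the lower bound is attained up to $O(\alpha^3)$. At these points $\gamma(\alpha)<\gamma_{\rm reg}(\alpha)$, apart from $O(\log x)$ values of $q\le x$.

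The construction starts from a spherical 3-design studied by Cameron, Goethals and Seidel [5], whose inner products are nearly ideal for our purpose. The difficulty is to turn it into an array with entries $\pm1$ and exactly orthogonal columns without lowering the ratio of factors to runs. The hemisystems of Cossidente and Penttila [10] supply the $\pm1$ columns. A complex orthogonal design, used in place of doubling, makes them orthogonal.

In Section 2, we set up notation and relate $\gamma$ to $B_4$. In Section 3, we derive the lower bound. Section 4 collects the required properties of hemisystems, and Section 5 gives the construction. In Section 6, we obtain bounds for regular designs. These results are combined in Section 7.

**2. Basic concepts and background.** A design is an $N\times n$ matrix $D$ with entries $\pm1$, and its *density* is $n/N$. It has strength three if and only if $D^{\top}D=NI$ and

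$$\sum_{i=1}^N u_iv_iw_i=0\quad\text{for all columns }u,v,w,\text{ not necessarily distinct.} \tag{2}$$

For a set $s$ of columns, let $J_s$ be the sum of the entries of their product. Then $B_4=N^{-2}\sum_{|s|=4}J_s^2$, which is the usual wordlength $A_4$ when $D$ is regular.

Put $T=(t_{ij})=DD^{\top}/n$. As in the moment identities of Xu [18], expanding the fourth powers gives $n^4\sum_{i,j}t_{ij}^4=N^2(24B_4+3n^2-2n)$ for a design of strength three. Hence (1) is equivalent to

$$g(D)=\frac1N\sum_{i\ne j}t_{ij}^4 . \tag{3}$$

If $H$ is a Hadamard matrix, then $D\otimes H$ has strength three, and $T$ is replaced by $T\otimes I$. The density and the excess are therefore unchanged. Doubling is the case where $H$ has order two.

A regular design with $N=2^r$ runs is given by an $n$-subset $S$ of $\mathbb F_2^r$. Its entries are $(-1)^{\xi\cdot a}$ for $\xi\in\mathbb F_2^r$ and $a\in S$. It has strength three exactly when $a+b=c$ has no solution in $S$. We do not require $S$ to span $\mathbb F_2^r$. This does not affect the minimum of $A_4$, because replacing an element by a vector outside the span creates no new word.

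LEMMA 1. *Fix $0<\alpha\le1/2$, and consider designs of strength three with $n=\lceil\alpha N\rceil$.*

(a) *Every such design has $24NB_4/n^4\ge1+\gamma(\alpha)-3N/n^2$.*

(b) *For each $\varepsilon>0$, there are such designs with $24NB_4/n^4\le1+\gamma(\alpha)+\varepsilon$ for a sequence of run sizes $N_1<N_2<\cdots$ with $N_{k+1}/N_k\to1$.*

(c) *For regular minimum aberration designs with $N=2^r$, we have $24NA_4/n^4\to1+\gamma_{\rm reg}(\alpha)$ as $r\to\infty$.*

PROOF. Part (a) follows from (1). For (b), choose $D$ with density at least $\alpha$ and $g(D)\le\gamma(\alpha)+\varepsilon$. Form $D\otimes H$, where $H$ runs through the Paley matrices of order $p+1$ for primes $p\equiv3\pmod4$. The ratios of consecutive orders tend to 1, and each product has $24NB_4/n^4\le1+g(D)$ by (1).

Projection onto $n'$ randomly chosen columns multiplies $B_4$ on average by $\binom{n'}4/\binom n4\le(n'/n)^4$; compare Lemma 5 of [19]. Hence some projection with $n'=\lceil\alpha N\rceil$ satisfies the required inequality. The same arguments, with repeated doubling in place of Paley matrices, prove (c). □

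**3. A lower bound for designs of strength three.** Let $D$ have strength three and density $\alpha$, and put $\beta=1/\alpha-1$. Let $W$ be the matrix with zero diagonal and off-diagonal entries $t_{ij}^2$.

Since $T^2=T/\alpha$, every row of $W$ sums to $\beta$. As $W$ is symmetric and nonnegative, its eigenvalues lie in $[-\beta,\beta]$. By (2), $\sum_jt_{ij}^2u_j=0$ for each column $u$ of $D$, so $Wu=-u$. Thus the columns account for $n$ eigenvalues equal to $-1$. In particular, $\beta\ge1$ and $\alpha\le1/2$. In the next theorem, $\nu$ runs over the remaining $N-n$ eigenvalues.

THEOREM 1. *Every design of strength three and density $\alpha$ satisfies*

$$(\beta+2\alpha)(g-\alpha)=2\alpha+\frac1N\operatorname{tr}W^3+\frac1N\sum_\nu(\nu-\alpha)^2(\beta-\nu). \tag{4}$$

*Consequently,*

$$g\ge\alpha+\frac{2\alpha^2}{1-\alpha+2\alpha^2}\ge\alpha+2\alpha^2. \tag{5}$$

PROOF. We have $\operatorname{tr}W=0$ and, by (3), $\operatorname{tr}W^2=Ng$. Therefore

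$$\sum_\nu\nu=n,\qquad\sum_\nu\nu^2=Ng-n,\qquad\sum_\nu\nu^3=n+\operatorname{tr}W^3. \tag{6}$$

Substitute these sums into

$$(\nu-\alpha)^2(\beta-\nu)=-\nu^3+(\beta+2\alpha)\nu^2-(\alpha^2+2\alpha\beta)\nu+\alpha^2\beta$$

and use $\alpha\beta=1-\alpha$. This gives (4). The last two terms of (4) are nonnegative, because $W$ has nonnegative entries and $\nu\le\beta$. Finally, $\beta+2\alpha=(1-\alpha+2\alpha^2)/\alpha\le1/\alpha$, which yields (5). □

Both bounds in (5) increase with $\alpha$, so they also hold for $\gamma(\alpha)$.

**4. Hemisystems of the elliptic quadric.** Let $q$ be an odd prime power, and set

$$R=(q+1)^2/q,\qquad g_q=q^{-1}+q^{-3}+q^{-4}.$$

We use the field model of the elliptic quadric $Q^-(5,q)$, as in Bamberg, Lee, Momihara and Xiang [3]. Regard $\mathbb F_{q^6}$ as a vector space over $\mathbb F_q$, and let $\operatorname{Tr}$ be the trace from $\mathbb F_{q^3}$ to $\mathbb F_q$. The quadratic form $\operatorname{Tr}(x^{q^3+1})$ is nondegenerate and elliptic. Let $\mathcal P$ be the set of its $v=(q+1)(q^3+1)$ singular projective points. Two distinct points, represented by $x$ and $y$, are *collinear* if $\operatorname{Tr}(xy^{q^3}+x^{q^3}y)=0$.

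The following facts are standard; see Payne and Thas [15]. Each line of the quadric has $q+1$ points, and each point lies on $q^2+1$ lines. The collinearity graph is strongly regular. Its adjacency matrix $M$ has the simple eigenvalue $q(q^2+1)$ and two other eigenvalues, $q-1$ and $-(q^2+1)$.

Let $V\subset\mathbb R^{\mathcal P}$ be the eigenspace for $-(q^2+1)$. With $J$ denoting the all-ones matrix, define

$$E=I-q^{-1}M+q^{-2}(J-I-M).$$

Evaluating $E$ on the three eigenspaces shows that $E/R$ is the orthogonal projection onto $V$. Each row of $E$ has $q(q^2+1)$ entries $-1/q$, has $q^4$ entries $1/q^2$, and has a diagonal entry 1. Hence

$$\sum_{p'}E(p,p')^3=0,\qquad\sum_{p'\ne p}E(p,p')^4=g_q. \tag{7}$$

The first identity is the vanishing Krein parameter studied in [5]. If $b_1,b_2,\ldots$ is an orthonormal basis of $V$, then

$$\sum_{p,p'}E(p,p')^3=R^3\sum_{i,j,k}\Big(\sum_pb_i(p)b_j(p)b_k(p)\Big)^2.$$

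It follows that

$$\sum_pu(p)u'(p)u''(p)=0\quad\text{for all }u,u',u''\in V. \tag{8}$$

A *hemisystem* is a subset of $\mathcal P$ containing exactly half the points of every line. Cossidente and Penttila [10] proved that hemisystems exist for every odd prime power $q$; they state this in the dual form, for the Hermitian surface. We identify a hemisystem with the vector equal to $1$ on it and $-1$ elsewhere. Let $f_1,\ldots,f_K$ be all the hemisystems.

LEMMA 2. *Each $f_\lambda$ lies in $V$, and $\sum_{\lambda=1}^Kf_\lambda f_\lambda^{\top}=KE$.*

PROOF. Summing $f_\lambda$ over the $q^2+1$ lines through a point gives $Mf_\lambda=-(q^2+1)f_\lambda$.

The matrix $F=\sum_\lambda f_\lambda f_\lambda^{\top}$ is invariant under the isometry group of the form. By Witt's theorem, this group is transitive on points, on ordered collinear pairs and on ordered noncollinear pairs. Thus $F$ is a linear combination of $I$, $M$ and $J$, and it acts on $V$ as a scalar. It vanishes on $V^\perp$ and has diagonal entries $K$, so $F=KE$. □

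Next, define the cyclic groups

$$G=\{\zeta\in\mathbb F_{q^6}^*:\zeta^{q^3+1}\in\mathbb F_q^*\}/\mathbb F_q^*,\qquad Z=\mathbb F_{q^2}^*/\mathbb F_q^*\subset G,$$

of orders $q^3+1$ and $q+1$. Multiplication by $\zeta\in G$ permutes $\mathcal P$ and preserves collinearity, and it fixes no point unless $\zeta=1$. The map $\sigma:x\mapsto x^{q^3}$ also preserves $\mathcal P$ and collinearity, and $\sigma\zeta\sigma^{-1}=\zeta^{-1}$ in $G$. All these maps act on $V$ and on its complexification $V_{\mathbb C}$.

LEMMA 3. *A character of $G$ occurs in $V_{\mathbb C}$ exactly once if it is nontrivial on $Z$, and does not occur otherwise.*

PROOF. The trace of $\zeta$ on $V$ is $R^{-1}\sum_pE(p,\zeta p)$. For $\zeta=1$, this equals $v/R=q(q^2-q+1)$.

Suppose that $\zeta\ne1$, and put $\kappa=\zeta+\zeta^{q^3}$. The points represented by $x$ and $\zeta x$ are collinear exactly when $\operatorname{Tr}(\kappa x^{q^3+1})=0$. Since $\zeta$ is a root of $X^2-\kappa X+\zeta^{q^3+1}$, we have $\kappa\in\mathbb F_q$ if and only if $\zeta\in Z$.

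If $\zeta\in Z$, every $p$ is collinear with $\zeta p$, and the trace is $-v/(qR)=-(q^2-q+1)$.

If $\zeta\notin Z$, the equations $\operatorname{Tr}y=\operatorname{Tr}(\kappa y)=0$ have $q-1$ nonzero solutions $y\in\mathbb F_{q^3}$. Each equals $x^{q^3+1}$ for $q^3+1$ values of $x$. Thus $q^3+1$ points $p$ are collinear with $\zeta p$, and the other $q(q^3+1)$ are not. The trace is zero.

The multiplicity of a character $\chi$ is therefore

$$\frac1{q+1}\Big(q-\sum_{\zeta\in Z\setminus\{1\}}\overline{\chi(\zeta)}\Big),$$

which is 0 or 1 as claimed. □

For each $\chi$ nontrivial on $Z$, choose a unit vector $e_\chi\in V_{\mathbb C}$ with $\zeta e_\chi=\chi(\zeta)e_\chi$ for all $\zeta\in G$. These vectors form an orthonormal basis, and we write $f=\sum_\chi\hat f(\chi)e_\chi$. Lemma 2 gives

$$\sum_{\lambda=1}^K|\hat f_\lambda(\chi)|^2=KR. \tag{9}$$

Because $\sigma$ inverts $G$, the vector $\overline{\sigma e_\chi}$ also belongs to the character $\chi$. By Lemma 3, it equals $\omega_\chi e_\chi$ for some $\omega_\chi$ of modulus 1. For real $f\in V$, we have $\sigma f=\overline{\sigma f}$, and so

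$$\widehat{\sigma f}(\chi)=\omega_\chi\overline{\hat f(\chi)}. \tag{10}$$

**5. Construction of designs from hemisystems.** An array whose columns are hemisystems satisfies (2), by (8). To make the columns orthogonal, we need a square complex orthogonal design with no zero entries.

The ingredients of the next lemma are known. The Clifford algebra construction is standard, and Das and Rajan [12] used Hadamard blocks to remove zero entries. Combining anticommuting matrices with complementary sequences goes back to Craigen [11]; see also Ghaderpour [14]. We give a proof because we need each entry to be a single variable or its conjugate, up to sign.

LEMMA 4. *For every $K\ge1$, there is a square matrix $\Omega(z_1,\ldots,z_K)$ of order $h=K2^{2K+1}$, each of whose entries is one of $\pm z_\lambda$ and $\pm\bar z_\lambda$, such that*

$$\Omega\Omega^*=\frac hK\sum_{\lambda=1}^K|z_\lambda|^2\,I\quad\text{for all }z_1,\ldots,z_K\in\mathbb C. \tag{11}$$

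PROOF. Fix an order on $\mathcal M=\{1,\ldots,K\}\times\{+,-\}$. For $a\in\{0,1\}^{\mathcal M}$, let $a^s$ be obtained from $a$ by changing coordinate $s$. Let $c_s$ be the matrix whose $(a,a^s)$ entry is $(-1)^{\sum_{r<s}a_r}$ when $a_s=0$, with all other entries zero. These matrices satisfy

$$c_sc_r+c_rc_s=0,\qquad c_sc_r^{\top}+c_r^{\top}c_s=\delta_{sr}I.$$

Let $U$ be the cyclic shift matrix on $\mathbb Z_{4K}$, and put $Y_{(\lambda,\pm)}=z_\lambda(U^{2\lambda-1}\pm U^{1-2\lambda})$. These circulants and their adjoints all commute, and $\sum_sY_sY_s^*=4\sum_\lambda|z_\lambda|^2I$. Hence the Hermitian matrix

$$C=\sum_{s\in\mathcal M}(c_s\otimes Y_s+c_s^{\top}\otimes Y_s^*)$$

satisfies $C^2=4\sum_\lambda|z_\lambda|^2I$.

The nonzero entries of row $(a,u)$ of $C$ lie in the columns $(a^s,u\pm(2\lambda-1))$, where $s=(\lambda,+)$ or $(\lambda,-)$. Each is $\pm z_\lambda$ or $\pm\bar z_\lambda$. The numbers $\pm(2\lambda-1)$ run once through the odd residues modulo $4K$. Let $C_0$ be the submatrix with even $u$ in the rows and odd $u$ in the columns. It has order $h$, and $C_0C_0^*=4\sum_\lambda|z_\lambda|^2I$.

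Classify the columns $(a,u)$ of $C_0$ by $u$ and by the parity of $\sum_\lambda a_{(\lambda,-)}$. There are $4K$ classes, each of size $2^{2K-1}$. Every row has exactly one nonzero entry in each class: the value of $u$ determines $\lambda$, and the parity determines the sign in $s$.

Multiply $C_0$ on the right by the block diagonal matrix with a Sylvester Hadamard matrix on each class. Every entry of the product $\Omega$ is a single term, and $\Omega\Omega^*=2^{2K+1}\sum_\lambda|z_\lambda|^2I$. □

Replacing $\Omega$ by $\Omega\otimes H$ shows that $h$ may be multiplied by the order of any Hadamard matrix. Setting all variables equal to 1 recovers a theorem of Seberry Wallis [16]: for each positive integer $m$, Hadamard matrices of order $2^tm$ exist for all large $t$.

The next lemma is the main step of the construction.

LEMMA 5. *If $Y$ is a design of strength three and density $1/R$, then there is a design $D$ of strength three and density $1/R$ with*

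$$g(D)=\frac q{q+1}\,g_q+\frac1{q+1}\,g(Y).$$

PROOF. Let $K$ be the number of hemisystems, let $h_0=K2^{2K+1}$, and let $n_Y$ be the number of columns of $Y$. For large $t$, there is a matrix $\Omega$ of order $h=2^tn_Yh_0$ satisfying (11). Replace $Y$ by its Kronecker product with a Hadamard matrix of order $2^th_0(q^2-q+1)$. This changes neither its density nor its excess. Now $Y$ has $h(q^2-q+1)$ columns, which we index by $\{1,\ldots,h\}\times G/Z$. Put $n=h|G|$, so that $Y$ has $n/(q+1)$ columns and $nR/(q+1)$ rows.

Define $f_{ij}=\pm f_\lambda$ if $\Omega_{ij}=\pm z_\lambda$, and $f_{ij}=\pm\sigma f_\lambda$ if $\Omega_{ij}=\pm\bar z_\lambda$. Let $X$ be the $hv\times n$ matrix with entry

$$(\zeta f_{ij})(p)\quad\text{in row }(i,p)\text{ and column }(j,\zeta),$$

where $1\le i,j\le h$, $p\in\mathcal P$ and $\zeta\in G$. Its entries are $\pm1$. For each $i$, the corresponding block of every column lies in $V$. By (8), $X$ satisfies (2).

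We now compute $X^{\top}X$ and $XX^{\top}$. For a character $\chi$ of $G$, let $w_\chi=|G|^{-1/2}(\overline{\chi(\zeta)})_{\zeta\in G}$. These vectors form an orthonormal basis of $\mathbb C^G$. Let $b\in\mathbb C^h$. If $\chi$ is trivial on $Z$, then $X(b\otimes w_\chi)=0$ by Lemma 3. Otherwise,

$$X(b\otimes w_\chi)=|G|^{1/2}(\Omega_\chi b)\otimes e_\chi,\qquad\text{where }\Omega_\chi=(\hat f_{ij}(\chi)).$$

Choose $\theta$ with $\theta^2=\omega_\chi$. By (10),

$$\Omega_\chi=\theta\,\Omega\big(\bar\theta\hat f_1(\chi),\ldots,\bar\theta\hat f_K(\chi)\big).$$

By (9) and (11), $\Omega_\chi\Omega_\chi^*=hR\,I$.

Let $\Pi$ be the orthogonal projection onto the vectors in $\mathbb R^h\otimes\mathbb R^G$ that sum to zero on every set $\{j\}\times\zeta Z$. We have shown that $X/\sqrt{nR}$ vanishes on the kernel of $\Pi$ and maps the range of $\Pi$ isometrically onto $\mathbb R^h\otimes V$. Hence

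$$X^{\top}X=nR\,\Pi,\qquad XX^{\top}=n\,I_h\otimes E. \tag{12}$$

It remains to fill the kernel of $\Pi$. Let $\widetilde Y$ be the matrix whose column $(j,\zeta)$ is column $(j,\zeta Z)$ of $Y$. Each column of $Y$ is thus repeated $q+1$ times. Then $\widetilde Y$ satisfies (2), and

$$\widetilde Y^{\top}\widetilde Y=nR\,(I-\Pi),\qquad X\widetilde Y^{\top}=0.$$

Define

$$D=\begin{pmatrix}X\\ \widetilde Y\end{pmatrix}.$$

It has $N=n(q+1)+nR/(q+1)=nR$ rows, satisfies (2), and has $D^{\top}D=NI$. Thus $D$ has strength three and density $1/R$.

The matrix $DD^{\top}/n$ is block diagonal. By (12), its blocks are $I_h\otimes E$ and the matrix $T$ of $Y$. They occupy fractions $q/(q+1)$ and $1/(q+1)$ of the rows. The formula for $g(D)$ now follows from (3) and (7). □

THEOREM 2. *For every odd prime power $q$ and every $\varepsilon>0$, there is a design of strength three with*

$$\frac nN=\frac q{(q+1)^2}\qquad\text{and}\qquad g\le\frac1q+\frac1{q^3}+\frac1{q^4}+\varepsilon.$$

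PROOF. Take $2^{t+1}q$ columns of a Hadamard matrix of order $2^t(q+1)^2$ and fold them over. The resulting design $D_0$ has strength three and density $1/R$. Applying Lemma 5 repeatedly gives designs $D_k$ of the same density with

$$g(D_k)=g_q+(q+1)^{-k}\big(g(D_0)-g_q\big).$$

The claim follows by taking $k$ large. □

**6. Bounds for regular designs.** We first give a regular family whose excess is asymptotically twice the lower bound. It adapts Conlon's [9] method of replacing cliques by random complete bipartite graphs. Its member with $q=2$ is the $2^{5-1}$ design used in [19].

LEMMA 6. *For $q=2^m$, there is a regular design of strength three with $N=q^4$, $n=q(q^2+1)/2$ and $g\le q^{-1}+O(q^{-2})$.*

PROOF. An elliptic quadric in $PG(3,q)$ consists of $q^2+1$ one-dimensional subspaces $\ell$ of $\mathbb F_q^4$, any three of which are independent. Exactly $q^2+1$ planes meet it in one point, and all other planes meet it in $q+1$ points.

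For each $\ell$, choose a nontrivial additive character $\chi_\ell$ of $\ell$, uniformly and independently. Put $S=\bigcup_\ell\{x\in\ell:\chi_\ell(x)=-1\}$. The sum of two elements of the same $\ell$ is not in $S$, and three distinct subspaces are independent. Hence the design has strength three.

For a nontrivial character $\xi$ of $\mathbb F_q^4$, let $a_\xi$ count the subspaces $\ell$ on which $\xi$ is trivial, and let $b_\xi$ count those on which it equals $\chi_\ell$. The mean of $\xi$ over $S$ is $(a_\xi-b_\xi)/(q^2+1)$. By (3),

$$g=(q^2+1)^{-4}\sum_\xi(a_\xi-b_\xi)^4.$$

The variable $b_\xi$ is binomial with $q^2+1-a_\xi$ trials and success probability $1/(q-1)$, so its mean is $q+O(1)$. For the $(q^2+1)(q-1)$ characters with $a_\xi=1$, the expectation of $(a_\xi-b_\xi)^4$ is $q^4+O(q^3)$. For the others, $a_\xi=q+1$ and the expectation is $O(q^2)$. Thus the expectation of $g$ is $q^{-1}+O(q^{-2})$. □

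We next show that regular designs usually fall short of Theorem 1 at the second order. Write $\|y\|$ for the distance from $y$ to the nearest integer.

THEOREM 3. *There is an absolute constant $c>0$ such that, for $0<\alpha\le1/2$,*

$$\gamma_{\rm reg}(\alpha)\ge\alpha+\big(2+c\,\|4\log_2\alpha\|\big)\alpha^2-\alpha^3.$$

PROOF. For $c\le1/4$, the right-hand side increases on $(0,1/2]$. It therefore suffices to bound the excess of a regular design $S$ whose density is exactly $\alpha$. Put

$$\varepsilon=(g-\alpha-2\alpha^2)/\alpha^2+\alpha,$$

so that $\varepsilon\ge\alpha$ by Theorem 1. We must show that $\|4\log_2\alpha\|=O(\varepsilon)$, with an absolute implied constant. We may assume that $\varepsilon$, and hence $\alpha$, is smaller than a suitable absolute constant.

For $x\in\mathbb F_2^r$, let $\tau(x)=|S\cap(S+x)|/n$. The vector $((-1)^{\xi\cdot x})_\xi$ is an eigenvector of $W$ with eigenvalue $\nu(x)=\tau(x)/\alpha-1$. The columns of the design correspond to $x\in S$, where $\tau(x)=0$.

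The left-hand side of (4) is at most $2\alpha+\alpha\varepsilon$, and $\beta-\nu=(1-\tau)/\alpha$. Hence (4) and (6) give

$$\frac1N\sum_{x\notin S}\nu^3=\alpha+O(\alpha\varepsilon),\qquad\frac1N\sum_{x\notin S}(\nu-\alpha)^2(1-\tau)\le\alpha^2\varepsilon. \tag{13}$$

Let $P=\{x:\tau(x)>2/3\}$ and $P'=\{x:\tau(x)>1/3\}$. On $P'$ we have $\nu-\alpha\ge1/(4\alpha)$, so $\sum_{P'}(1-\tau)\le16\alpha^4\varepsilon N$. Since $\beta^3-\nu^3\le3\alpha^{-3}(1-\tau)$, it follows that

$$|P'\setminus P|\le48\alpha^4\varepsilon N,\qquad0\le\frac1N\sum_P(\beta^3-\nu^3)\le48\alpha\varepsilon.$$

Outside $P\cup S$, we have $1-\tau\ge1/3$ and $|\nu-\alpha|\le1/\alpha$. Using $|\nu|^3\le4|\nu-\alpha|^3+4\alpha^3$ and (13), we obtain

$$\frac1N\sum_{x\notin P\cup S}|\nu|^3\le12\alpha\varepsilon+4\alpha^3=O(\alpha\varepsilon).$$

The first relation in (13) now gives $\beta^3|P|/N=\alpha(1+O(\varepsilon))$. Therefore both $P$ and $P'$ have size $\alpha^4N(1+O(\varepsilon))$.

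The function $1-\tau(x)=|S\setminus(S+x)|/n$ is subadditive, and $0\in P$. Hence $P\subset P+P\subset P'$, and $|P+P|<3|P|/2$. We finish with Freiman's argument for sets of small doubling. If $x=a+b$ with $a,b\in P$, then $P+a$ and $P+b$ lie in $P+P$, so

$$|P\cap(P+x)|\ge2|P|-|P+P|>|P|/2.$$

For any $x,y\in P+P$, there is thus some $p\in P$ with $p+x\in P$ and $p+y\in P$. Then $x+y\in P+P$, so $P+P$ is a subgroup. Its size $\alpha^4N(1+O(\varepsilon))$ is a power of 2, as is $N$. This proves that $\|4\log_2\alpha\|=O(\varepsilon)$. □

**7. Asymptotic results on minimum aberration.** Write $\alpha_q=q/(q+1)^2$. Theorems 1 and 2 yield the main result, which Lemma 1 translates into a statement about the smallest attainable $B_4$.

THEOREM 4. *As $\alpha\to0$,*

$$\alpha+2\alpha^2\le\gamma(\alpha)\le\alpha+O(\alpha^{1.475}).$$

*For odd prime powers $q$,*

$$\gamma(\alpha_q)=\alpha_q+2\alpha_q^2+O(\alpha_q^3).$$

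PROOF. The lower bounds follow from Theorem 1. Theorem 2 gives $\gamma(\alpha_q)\le q^{-1}+O(q^{-3})$, and

$$q^{-1}=\alpha_q(1+q^{-1})^2=\alpha_q+2\alpha_q^2+O(\alpha_q^3).$$

This proves the second assertion.

Baker, Harman and Pintz [2] showed that $[x-x^{0.525},x]$ contains a prime for all large $x$. Choose such a prime $q$ with $x=1/\alpha-3$. Then $\alpha_q\ge1/(q+3)\ge\alpha$. Hence

$$\gamma(\alpha)\le\gamma(\alpha_q)\le q^{-1}+O(q^{-3})=\alpha+O(\alpha^{1.475}).\qquad\square$$

THEOREM 5. (a) *For all but $O(\log x)$ of the odd prime powers $q\le x$, we have $\gamma(\alpha_q)<\gamma_{\rm reg}(\alpha_q)$.*

(b) *As $\alpha\to0$, we have $\gamma_{\rm reg}(\alpha)\le4\alpha+O(\alpha^2)$. If $1/\alpha$ is a power of 2, then $\gamma_{\rm reg}(\alpha)\le2\alpha+O(\alpha^2)$.*

PROOF. By Theorems 3 and 4,

$$\gamma_{\rm reg}(\alpha_q)-\gamma(\alpha_q)\ge c\,\|4\log_2\alpha_q\|\,\alpha_q^2-O(\alpha_q^3).$$

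This is positive unless $\|4\log_2\alpha_q\|=O(1/q)$. Since $1/\alpha_q=q(1+O(1/q))$, an exceptional $q$ lies within a bounded distance of a power of $2^{1/4}$. There are $O(\log x)$ such integers up to $x$, which proves (a).

For (b), apply Lemma 6 with $q$ the largest power of 2 not exceeding $1/(2\alpha)$. □

For a numerical illustration, the following table gives the first bound in (5) and the bound of Theorem 2, both rounded outward. The repeated doubles of the $2^{5-1}$ design have excess $0.664$, and every foldover design has excess at least 1.

| $q$ | $\alpha_q$ | Lower bound on $\gamma(\alpha_q)$ | Upper bound on $\gamma(\alpha_q)$ |
|---|---|---|---|
| 3 | 3/16 | 0.2671 | 0.3828 |
| 5 | 5/36 | 0.1817 | 0.2096 |
| 7 | 7/64 | 0.1355 | 0.1462 |
| 11 | 11/144 | 0.0888 | 0.0918 |
| 31 | 31/1024 | 0.0321 | 0.0323 |

At density $7/64$, for example, the limiting value of $B_4$ for the designs of Section 5 is within one percent of the optimum over all designs.

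These results are asymptotic, and they concern $B_4$ rather than the later terms of the wordlength pattern. The arrays of Section 5 are far too large for practical use, and their run sizes are not powers of 2. Theorem 5(a) therefore compares designs of equal density and different run sizes. We do not know whether Theorem 4 remains true when $N$ is restricted to powers of 2. For regular designs, $\liminf_{\alpha\to0}\gamma_{\rm reg}(\alpha)/\alpha$ lies between 1 and 2, and its value remains open.
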